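\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}

\numberwithin{equation}{section}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{Construction}[equation]{Construction}
\newtheorem{defin}[equation]{Definition}

\newcommand{\IC}{\mathbb C}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\IQ}{\mathbb Q}
\newcommand{\IN}{\mathbb N}
\newcommand{\IP}{\mathbb P}
\newcommand{\IA}{\mathbb A}
\newcommand{\ko}{\mathcal O}
\newcommand{\gR}{\mathfrak R}
\newcommand{\gM}{\overline{\mathfrak M}_{1,1}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}

\title[A complete component of stable Godeaux surfaces]{A complete component of the moduli space of stable Godeaux surfaces and its smoothings}
\author{Claude}
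\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rollenske found an open subset of an irreducible component of the moduli space of stable Godeaux surfaces. We describe the whole component: it is the quotient of a projective toric eightfold by an involution. For each of its surfaces we decide whether the Kuranishi space is smooth and whether the surface is smoothable.

Every surface in a certain six-dimensional subvariety has five smoothings, with fundamental groups $\IZ/n$ for $n=1,\dots,5$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A Godeaux surface is a minimal complex surface of general type with $K^2=1$ and $p_g=q=0$. Its torsion group is cyclic of order $n\le5$ \cite{Miy76,Rei78}. For each $n\geq2$ these surfaces form one irreducible family and have fundamental group $\IZ/n$ \cite{Rei78,CU18,DR20}. All Godeaux surfaces give points of the projective moduli space $\gM$ of stable surfaces with $K^2=\chi=1$ \cite{Kol23}.

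Rollenske \cite{Rol16} discovered a further component of $\gM$ by glueing two nodal anticanonical curves on a smooth del Pezzo surface of degree $1$ to each other. His main theorem states that the resulting surfaces have a smooth Kuranishi space of dimension $8$, that all their deformations are locally trivial, and that they form an irreducible open subset of $\gM$ with finite quotient singularities. He left open how they degenerate, and whether the degenerations reach a classical component.

Later work classified the Gorenstein stable Godeaux surfaces with worse than canonical singularities \cite{FPR18}, and smoothed those with torsion of order at least $3$ \cite{FR18} and the semi-smooth ones \cite{FFP22}. The last paper raises the possibility that components with different fundamental groups meet, and excludes it at semi-smooth points.

Here we extend Rollenske's theorem to the closure $\gR\subset\gM$ of his family, taken with its reduced structure. All deformations and smoothings are $\IQ$-Gorenstein.

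\begin{thmA}
The irreducible component $\gR$ is isomorphic to the quotient of an explicit projective simplicial toric variety of dimension $8$ by an involution, and the corresponding reduced substack of the moduli stack is smooth. Its points are exactly the surfaces of Construction \ref{constr}. They have up to eight irreducible components, and the reducible ones form four prime divisors $\Delta_1,\Delta_2,\Delta_3,\Delta_5\subset\gR$.
\end{thmA}

The general surface in $\Delta_m$ has two components, of volumes $\frac1{m+1}$ and $\frac m{m+1}$. In Definition \ref{def: loci} we single out, by linear equations, another prime divisor $H\subset\gR$ and, for $m\geq2$, an irreducible subvariety $\Delta_m'\subset\Delta_m$ of dimension $6$.

\begin{thmB}
Let $X$ be any surface in $\gR$.
\begin{enumerate}
\item If $X$ is not in $H\cup\Delta_2\cup\Delta_3\cup\Delta_5$, then its Kuranishi space is smooth of dimension $8$. Otherwise $X$ lies on a second irreducible component of $\gM$.
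\item $X$ is smoothable if and only if it lies in $H\cup\Delta_2'\cup\Delta_3\cup\Delta_5$.
\end{enumerate}
\end{thmB}

\begin{thmC}
Every surface in $\Delta_5'$ has, for each $n=1,2,3,4,5$, a smoothing to Godeaux surfaces with topological fundamental group $\IZ/n$. For $n\le4$ this holds for every surface in the divisor $\Delta_5$.
\end{thmC}

Thus $\gR$, the closures of all four components of Godeaux surfaces with torsion, and the closure of a simply connected component have a six-dimensional subvariety in common. We do not determine the scheme structure of the Kuranishi space where it is reducible, nor which simply connected component occurs.

Theorem B also corrects \cite[Theorem A]{Rol16}, which holds off $H$ but fails on $H$, whose general point is one of the surfaces considered there. In the last lemma of Section 4 of that paper (we refer to the arXiv version) a triple point is blown up in the total space of a deformation. The exceptional plane is then treated as a reduced component of the central fibre, whereas it has multiplicity three.

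Sections \ref{sect: surfaces} and \ref{sect: family} construct the surfaces and their moduli. We use Mumford's toric degenerations \cite{Mum72}; the components that arise are pseudoelliptic surfaces as in \cite{LaN02,AB21}. The obstructions to smoothing are computed in Section \ref{sect: deformations}. In Section \ref{sect: smoothings} we smooth a degenerate cusp by Pinkham's method of sweeping out a cone \cite{Pin74}, with affine surfaces and filtrations suggested by \cite{GHK15}. We globalise by logarithmic deformation theory \cite{Kat89,KN94}, prescribing local models in the spirit of \cite{FFR21}. The theorems are proved in Section \ref{sect: proofs}.

\section{The surfaces}\label{sect: surfaces}

For $\nu\in\IN^2$ put $|\nu|=\nu_1+\nu_2$. Let $E$ be the set of the eight vectors with $\nu_1\nu_2>0$ and $|\nu|\in\{4,6\}$. They lie on seven rays, with primitive generators
\[\Lambda=\{(1,5),(1,3),(1,2),(1,1),(2,1),(3,1),(5,1)\}.\]
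For $\rho=(p,q)\in\Lambda$ consider the concave function $\psi_\rho(\nu)=\min(q\nu_1,p\nu_2)$.

\begin{Construction}\label{constr}
Give $\IA^{15}$ the coordinates $t_\rho$ ($\rho\in\Lambda$) and $\alpha_\nu$ ($\nu\in E$). Let $W\subset\IA^{15}$ be the open set where, for every $\rho$, either $t_\rho\ne0$ or $\alpha_\nu\neq0$ for some $\nu$ on the ray through $\rho$. Define a graded algebra $S=\bigoplus_{\nu\in\IN^2}\ko_W\,x_\nu$ by $\deg x_\nu=|\nu|$ and
\[x_\nu x_{\nu'}=\prod_\rho t_\rho^{\psi_\rho(\nu+\nu')-\psi_\rho(\nu)-\psi_\rho(\nu')}\;x_{\nu+\nu'}.\]
Write $x_1=x_{(1,0)}$ and $x_2=x_{(0,1)}$. With $y,z$ of degrees $2,3$ let
\begin{gather*}
\bar{\mathfrak X}=\Proj S[y,z]/(F),\qquad F=z^2-y^3-F_4y-F_6,\\
F_4=-\tfrac13(x_1^4+x_2^4)+\sum_{|\nu|=4}\alpha_\nu x_\nu,\qquad
F_6=\tfrac2{27}(x_1^6+x_2^6)+\sum_{|\nu|=6}\alpha_\nu x_\nu .
\end{gather*}
The $x_\nu$ with $\nu_1\nu_2>0$ cut out a constant family $\bar D\times W$, where $\bar D=\bar D_1\cup\bar D_2$ and $\bar D_i=\bar D\cap\{x_i=0\}$. Each $\bar D_i$ is the nodal cubic $z^2=(y-\frac13)^2(y+\frac23)$, which we normalise by
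\[y=r_i^2-\tfrac23,\qquad z=r_i^3-r_i .\]
Its node $Q_i$ corresponds to $r_i=\pm1$, and $Q_3=\bar D_1\cap\bar D_2$ to $r_i=\infty$. Identify the two normalisations by
\[\tau\colon\quad (r_1-1)(r_2-1)=4.\]
This gives a finite map $\bar D\to D$, where $D$ is the seminormal curve obtained from $\IP^1$ by identifying $r_1=-1,1,\infty$ to one point $P$. Let $\mathfrak X\to W$ be the pushout \cite{Fer03} of $\bar{\mathfrak X}$ along $\bar D\times W\to D\times W$. We denote the fibres over $w\in W$ by $\bar X=\bar X_w$ and $X=X_w$.
\end{Construction}

The torus $G=(\IC^*)^\Lambda$ acts on $W$ by
\[t_\rho\mapsto g_\rho t_\rho,\qquad\alpha_\nu\mapsto\prod_\rho g_\rho^{\psi_\rho(\nu)}\alpha_\nu ,\]
and the action lifts to $\mathfrak X$ by rescaling the $x_\nu$. So does the involution exchanging the two coordinates of $\IN^2$. Put $\tilde G=G\rtimes\IZ/2$.

Over $\IA^8=\{\text{all }t_\rho=1\}$ the surface $\bar X$ is a sextic in $\IP(1,1,2,3)$. When it is smooth, $X$ is one of Rollenske's surfaces. All of these occur: take equations of the two nodal curves as $x_1,x_2$, scale them to get the above coefficients, and choose their signs to get the above $\tau$.

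For arbitrary $w$ let $I=\{\rho: t_\rho=0\}$. Using $G$ we may assume $t_\rho=1$ for $\rho\notin I$. The rays in $I$ divide the quadrant into cones, and $\Spec S_w$ is the chain of the corresponding affine toric surfaces, glued along lines. Hence $S_w$ and $\bar R=S_w[y,z]/(F)$ are Cohen--Macaulay.

The surface $\bar X$ is a chain of $|I|+1$ irreducible components, joined along curves $C_\rho$, $\rho\in I$. The first component contains $\bar D_1$ and the last contains $\bar D_2$. The boundary $\partial Y$ of a component $Y$ consists of two of the curves $\bar D_i$, $C_\rho$. On $Y$ we have the rational function $\lambda=x_{\nu+(1,-1)}/x_\nu$, with $\nu$ far inside the cone of $Y$, and
\begin{equation}\label{eq: interior}
Y^\circ=Y\setminus\partial Y=\{z^2=y^3+F_4(\lambda)y+F_6(\lambda)\}\subset\IC^*\times\IC^2.
\end{equation}
Here $x_\nu$ is replaced by $\lambda^{\nu_1}$ if $\nu$ is in the cone of $Y$, and by $0$ otherwise. The following charts cover $\bar X$, and are valid in the family.
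\begin{itemize}
\item[(C1)] Near $Q_3$ we can set $z=y$ and solve $F=0$ for $y$. So $(\bar X,\bar D)$ is there \'etale over $\Spec S_w$ with its $x_1$- and $x_2$-axes.
\item[(C2)] For $\rho\in I$ the ring $S[x_\rho^{-1}]$ is generated by $x_\rho^{\pm1}$ and two monomials with $\xi\xi'=t_\rho$. So $\{x_\rho\neq0\}$ is the quotient of $\{\xi\xi'=t_\rho,\ F=0\}\subset\IA^4$ by $\mu_{|\rho|}$. By the definition of $W$ the curve $\xi=\xi'=0$ is a smooth or nodal cubic, smooth if $\rho\neq(1,1)$. The action is free outside finitely many points of this curve.
\item[(C3)] The sets $\{x_2\neq0\}$ and $\{x_1\neq0\}$ are families of affine cubics over lines, with coordinates $e_1=\lambda$ on the first component and $e_2=\lambda^{-1}$ on the last. The function $e_i$ is an equation of $\bar D_i$.
\end{itemize}

\begin{prop}
$\mathfrak X\to W$ is a $\IQ$-Gorenstein family of stable surfaces with $K^2=\chi=1$. The pullback of $\omega_X$ to $\bar X$ is $\omega_{\bar X}(\bar D)=\ko(1)$.
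\end{prop}

\begin{proof}
The form $\frac{dx_1}{x_1}\wedge\frac{dx_2}{x_2}\wedge\frac{dy}z$ has degree $-1$ and gives $\omega_{\bar X}(\bar D)\cong\ko(1)$. Near the boundary curves the charts are toric, or families of nodal curves over a nodal or pointed curve. So $(\bar X,\bar D)$ is slc there.

In \eqref{eq: interior} the polynomials $F_4,F_6$ are not both zero. If they vanish to orders $4$ and $6$ at some $\lambda_0\ne0$, they are constant multiples of $(\lambda-\lambda_0)^4$ and $(\lambda-\lambda_0)^6$. Their constant terms are then $-\frac13$ and $\frac2{27}$, so the discriminant is identically zero. Hence, if the discriminant is non-zero, the Weierstrass equation is minimal and $Y^\circ$ has rational double points. Otherwise the equation is $z^2=(y-g)^2(y+2g)$ with $g(\lambda)\neq0$ of degree at most $2$. Its singularities are normal crossings, pinch points or a degenerate cusp, all of which are slc.

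The family $\mathfrak X$ is flat and its formation commutes with base change, because $\ko_{\mathfrak X}$ is an extension of $\ko_{D\times W}$ by the ideal of $\bar D\times W$. The surface $X$ is $S_2$, as $\ko_{\bar D}/\ko_D$ is torsion free on $D$. It has normal crossings along $D\setminus P$. At $P$ the germs at $Q_1,Q_2,Q_3$ are glued in a cycle, so $\omega_{\bar X}(\bar D)$ has local generators with $\tau$-anti-invariant residues, and $\omega_X$ is invertible by \cite[Prop.~5.8]{Kol13}. Thus $X$ is stable. Its non-Gorenstein points lie in the charts (C2), where the family is visibly $\IQ$-Gorenstein. The invariants are those of Rollenske's surfaces.
\end{proof}

\section{The family}\label{sect: family}

\begin{lem}\label{lem: iso}
Let $A=\IC$ or $\IC[s]/(s^2)$, let $w\in W(\IC)$ and $w'\in W(A)$. Every $A$-isomorphism $\Phi\colon X_w\times\Spec A\to X_{w'}$ is induced by a unique element of $\tilde G(A)$.
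\end{lem}

\begin{proof}
Among the components of the non-normal locus only $D$ has a triple point. Indeed, the others are images of the smooth curves $C_\rho$, or of sections of $\lambda$, which meet $\bar D$ at most in $Q_1$ and $Q_2$. So $\Phi$ preserves $D$. It lifts to $\bar X$ outside the $Q_i$, and then everywhere because $\bar X$ is $S_2$. After applying the involution we may assume that the lift preserves $\bar D_1$.

The components between $\bar D_1$ and $C_{(p,q)}$ have total volume $p/(p+q)$. Hence both surfaces have the same set $I$. By (C2) the coordinates $t_\rho$ of $w'$, $\rho\in I$, vanish in $A$. Normalise the others to $1$. Then $\Phi$ gives a graded isomorphism between $(S_w\otimes A)[y,z]/(F)$ and $(S_w\otimes A)[y,z]/(F')$, which respects all components and boundary curves.

Consider a component whose cone contains $\nu$. A section of $\ko(|\nu|)$ that vanishes along both boundary curves at least to the order of $x_\nu$ is $x_\nu$ times a regular function, hence a constant multiple of $x_\nu$. On the other components $x_\nu$ is zero. Therefore $x_\nu\mapsto\chi(\nu)x_\nu$, where $\chi$ has values in $A^*$ and is multiplicative on each cone. Since both equations are in Weierstrass form, $y$ and $z$ are only rescaled. There is a unique way to use the grading so that they are fixed.

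Compatibility with $\tau$ now forces $\chi(1,0)=\chi(0,1)=1$. Across $\rho=(p,q)$ the character $\chi$ changes by $g_\rho^{q\nu_1-p\nu_2}$ for a unique $g_\rho\in A^*$. Thus $\chi=\prod_{\rho\in I}g_\rho^{\psi_\rho}$, as required.
\end{proof}

\begin{prop}\label{prop: immersion}
The map from $[W/\tilde G]$ to the moduli stack of stable surfaces is a closed immersion with image $\gR$.
\end{prop}

\begin{proof}
By Lemma \ref{lem: iso} it is injective on points and tangent spaces and bijective on automorphism groups, so it is a monomorphism. For properness it suffices to check the valuative criterion for arcs with generic point in $\IA^8$.

So let $t_\rho=1$ and $\alpha_\nu\in\IC(\!(s)\!)$. Let $\psi$ be the smallest non-negative concave homogeneous function on the quadrant with $\psi(\nu)\geq-\operatorname{ord}\alpha_\nu$ for all $\nu\in E$. Then $\psi=\sum n_\rho\psi_\rho$ with rational $n_\rho\geq0$. If $n_\rho>0$, equality holds for some $\nu$ on the ray through $\rho$. After a base change the $n_\rho$ are integers, and acting by $g_\rho=s^{n_\rho}$ gives a $\IC[[s]]$-point of $W$.

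The image is therefore closed, and Rollenske's surfaces are dense in it.
\end{proof}

\begin{defin}\label{def: loci}
Put $\delta_1=\frac13\alpha_{(1,3)}+\alpha_{(1,5)}$ and $\delta_2=\frac13\alpha_{(3,1)}+\alpha_{(5,1)}$. We define subvarieties of $\gR$ as the closures of the images of the following sets, in which all $t_\rho$ not mentioned are equal to $1$:
\[H\colon\ \delta_1+\delta_2=64,\qquad \Delta_m\colon\ t_{(1,m)}=0,\qquad \Delta_m'\colon\ t_{(1,m)}=\delta_2=0 .\]
\end{defin}

\section{Infinitesimal deformations}\label{sect: deformations}

Consider a deformation of $X$ with parameter $s$ which is locally trivial along $D\setminus P$ modulo $s^\ell$. Modulo $s^{\ell+1}$ it is given there by $e_1e_2=s^\ell f$, for a well-defined regular function $f$ on $D\setminus P$. We call $f$ the \emph{leading term}. It vanishes if and only if the deformation is still locally trivial along $D\setminus P$ modulo $s^{\ell+1}$. We will bound the poles of $f$ using the singularity at $P$.

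In this section $I\subset\{(1,2),(1,1)\}$. We write $t=t_{(1,1)}$ and normalise the other non-zero $t_\rho$ to $1$. As coordinates on the three branches of $D$ at $P$ we take $b=r_1+1$ and the functions $c=x_2$, $d=x_1$ of the chart (C1). To first order
\[c\approx1/r_1,\quad d\approx1/r_2,\quad r_1-1\approx4d,\quad r_2-1\approx4c,\quad r_2+1\approx-b .\]
Near $Q_i$ the equation of $\bar X$ is
\[\Big(z+(y-\tfrac13)\sqrt{y+\tfrac23}\Big)\Big(z-(y-\tfrac13)\sqrt{y+\tfrac23}\Big)=e_i(\delta_i+\dots).\]
Each factor on the left vanishes on one branch of $\bar D_i$, and is $\approx4(r_i\mp1)$ on the other. So we can extend $b,c,d$ to functions for which the germs of $\bar X$ are
\begin{equation}\label{eq: germs}
Q_1\colon\ bd=\phi_1e_1,\qquad Q_2\colon\ bc=\phi_2e_2,\qquad \phi_1(0)=\frac{\delta_1}{64},\quad\phi_2(0)=-\frac{\delta_2}{64}.
\end{equation}

\begin{prop}\label{prop: obstruction}
Assume that
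\begin{itemize}
\item[(I)] $(1,2)\notin I$ and $\delta_1+\delta_2\neq64t$, or
\item[(II)] $(1,2)\in I$ and $\delta_1\delta_2\neq0$.
\end{itemize}
Then every deformation of $X$ over $\IC[s]/(s^{l+1})$ is locally trivial along $D\setminus P$. In particular $X$ is not smoothable.
\end{prop}

\begin{proof}
\emph{Step 1: equations.} We write the germ $(X,P)$ in the form
\begin{equation}\label{eq: pfaffian}
z_{j-1}z_{j+1}=z_jp_j+p_{j-2}p_{j+2}\qquad(j\in\IZ/5).
\end{equation}
These are the Pfaffians of the skew $5\times5$ matrix with $z_j$ in position $(j+2,j+3)$ and $p_j$ in position $(j-1,j+1)$.

In case (I) the germ at $Q_3$ is $cd=\phi_3e_3$ with $e_3=x_{(1,1)}$ and $\phi_3=t$. On it $e_1=e_3/c^2$ and $e_2=e_3/d^2$. At least one $\phi_i$ is a unit; call it $\phi_*$. Let $z_1,z_3,z_5$ be $b,c,d$, ordered so that this germ is the $(z_5,z_1)$-plane. Write the other two germs as $z_1z_3=z_2p_2$ and $z_3z_5=z_4p_4$, where $z_2,z_4$ are the respective $e_i$, and put $p_1=p_3=p_5=0$.

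In case (II) take $(z_1,\dots,z_5)=(x_{(1,2)},c,b,d,x_{(1,1)})$, with $p_5=tz_5$ and the other $p_j$ zero. Here $e_1=z_1/c^3$ and $e_2=z_5/d^2$ near $Q_3$.

In both cases \eqref{eq: pfaffian} has the correct zero set and is generically reduced. Being Cohen--Macaulay, it defines $(X,P)$.

\emph{Step 2: a normal form.} Every deformation of a codimension three Pfaffian germ is obtained by deforming the entries of the matrix (\cite{BE77}, \cite[\S9]{Har10}; if an entry is a unit, this reduces to the case of a complete intersection). So our deformation has the form \eqref{eq: pfaffian} with power series $p_j(z,s)$. We claim that $p_j$ can be made to depend only on $z_j$ and $s$, for $j=1,3,5$ in case (I) and for all $j$ in case (II).

Suppose this holds modulo $s^\ell$, and let $\epsilon\in s^\ell\IC[[z]]$. Add a multiple of row and column $j-2$ or $j$ to row and column $j+1$, or apply the mirror images of these operations. The effects on the $p_i$ are
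\[p_j\mapsto p_j+\epsilon z_{j\pm1}\qquad\text{and}\qquad(p_j,p_{j\pm2})\mapsto(p_j+\epsilon z_{j\pm2},\,p_{j\pm2}-\epsilon p_{j\mp1}).\]
The operations also change some entries $z_i$, $i\ne j$, by multiples of $\epsilon$, and we take the new entries as coordinates. Modulo $s^{\ell+1}$ this change of coordinates affects only those $p_i$ which are non-zero modulo $s$. We can thus remove the unwanted terms from $p_j$. If we proceed in the order $j=3,1,5$ in case (I) and $j=1,4,2,3,5$ in case (II), no step disturbs an earlier one. The claim follows by induction.

\emph{Step 3: case} (I). Suppose $p_j\equiv s^\ell q_j(z_j)$ modulo $s^{\ell+1}$ for $j=1,3,5$; this is true for $\ell=1$. Along the punctured $z_j$-axis the variables $z_{j\pm2}$ can be eliminated, and the deformation is given by the $j$-th equation of \eqref{eq: pfaffian}. Restricting the right-hand sides to the respective axes gives
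\begin{gather*}
z_2z_4=s^\ell z_3q_3,\\
z_5z_2=s^\ell\big(z_1q_1+q_3(0)p_4(0)\big),\qquad z_4z_1=s^\ell\big(z_5q_5+q_3(0)p_2(0)\big).
\end{gather*}
So the leading term $f$ is defined, and it vanishes only if $q_1=q_3=q_5=0$. On the $(z_5,z_1)$-plane the relevant $e_i$ is $z_5z_1/\phi_*$. With $\kappa=q_3(0)/\phi_*(0)$ we therefore get on the three branches of $D$
\begin{equation}\label{eq: f}
f=\kappa\phi_3(0)\,b+O(b^2),\qquad f=\frac{\kappa\phi_1(0)}c+O(1),\qquad f=\frac{\kappa\phi_2(0)}d+O(1).
\end{equation}
Hence the form $f\,dr_1/(r_1+1)^2$ on $\IP^1$ has at most three simple poles, with residues
\begin{equation}\label{eq: residues}
\kappa t,\qquad-\kappa\delta_1/64,\qquad-\kappa\delta_2/64 .
\end{equation}
Their sum is zero, so $\kappa=0$. Then the form is holomorphic and $f=0$. By induction $p_1=p_3=p_5=0$.

\emph{Step 4: case} (II). Suppose that, modulo $s^{\ell+1}$, we have $p_j\equiv s^\ell q_j(z_j)$ for $j=2,3,4$ and $p_1(0,s)p_5(0,s)\equiv s^\ell\kappa$. Again this is true for $\ell=1$. Along the $z_3$-axis \eqref{eq: pfaffian} shows that $z_1$ and $z_5$ are divisible by $s^\ell$. Since $s$ divides $p_1$, the equations along the $b$-, $c$- and $d$-axis become
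\[cd=s^\ell(\kappa+bq_3),\qquad z_1b=s^\ell cq_2,\qquad bz_5=s^\ell dq_4 .\]
As $\phi_1,\phi_2$ are units, $f$ has order at least $2$, $-1$ and $0$ on these branches. A rational function has as many zeros as poles, so $f=0$. Hence $\kappa$ and the $q_j$ vanish, and we conclude by induction.
\end{proof}

\begin{prop}\label{prop: smooth}
In case \textup{(I)} the Kuranishi space of $X$ is smooth of dimension $8$.
\end{prop}

\begin{proof}
By Proposition \ref{prop: immersion} it suffices to show that every deformation over $A=\IC[s]/(s^2)$ comes from $W$. We have just seen that it is locally trivial along $D\setminus P$ and that $p_1=p_3=p_5=0$. So near $P$ it is glued, along the constant curve $D$, from the $(z_5,z_1)$-plane and the deformed germs $z_1z_3=z_2p_2$ and $z_3z_5=z_4p_4$. Thus it is the pushout of a deformation of $\bar X$, in which $\bar D$ deforms as a Cartier divisor that keeps its nodes. A line with three marked points is rigid, so $\bar D$ and $\tau$ stay constant.

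Since $\bar R$ is Cohen--Macaulay, $H^1(\ko_{\bar X}(j))=0$ for all $j$. Hence the log canonical ring deforms flatly. For the same reason the deformed $\bar D$ is cut out by a lift $e$ of $x_{(1,1)}$, and the quotient by $e$ is the canonical ring of $\bar D\times\Spec A$. Lift its generators $x_1,x_2,y,z$. As $\bar R=\IC[x_1,x_2,e,y,z]/(x_1x_2-te,F)$, the deformed relations are
\[x_1x_2=(t+st')e,\qquad F=se\,F'\quad\text{with }t'\in\IC,\ F'\in\bar R_4 .\]
The terms $y^2$ and $zx_i$ of $F'$ are removed by adding multiples of $se$ to $y$ and of $sex_i$ to $z$, which does not affect $\bar D$. What remains is a variation of $t$ and the $\alpha_\nu$.
\end{proof}

\begin{lem}\label{lem: Delta2}
A general surface in $\Delta_2$ deforms to surfaces which are not in $\gR$.
\end{lem}

\begin{proof}
With $e=x_{(1,1)}$ and $a=x_{(1,2)}$, the ideal of $\bar X$ in $\IC[x_1,x_2,e,a,y,z]$ is generated by $F$ and the $2\times2$ minors, for $s=0$, of
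\[\begin{pmatrix}0&x_1&e\\x_2&e+sy&a\end{pmatrix}.\]
Varying $s$ gives a flat deformation in which $\bar D=\{e=a=0\}$ is constant. Its pushout is a deformation $X_s$ of $X$. It is $\IQ$-Gorenstein, as one sees in the chart $a=1$, so $X_s$ is stable for small $s$.

For $s\neq0$ the surface $X_s$ has two components, and its normalisation is smooth over $P$, because $y(Q_3)\ne0$. A nearby surface in $\gR$ with two components has $I=\{(1,2)\}$, and its normalisation has the singular point $x_1a=e^2$ over $P$.
\end{proof}

\section{Smoothings}\label{sect: smoothings}

\subsection{Patching}
Let $X$ be a stable surface and $Z\subset X$ a finite set such that $X^*=X\setminus Z$ has only double normal crossings, along a curve $\Gamma$. A \emph{type} consists of a positive integer $\ell$ for each component of $\Gamma$ and a nowhere vanishing algebraic section $\eta$ of $\mathcal T^1_{X^*}$. A smoothing \emph{has this type} if along $\Gamma$ it is locally $uv=s^\ell$, in coordinates for which $\eta$ is the class of $uv=s$.

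The charts $uv=s^\ell$ make $X^*$ log smooth over the standard log point. Let $\Omega$ be the sheaf of log differentials. It is locally free, and pulls back to the sheaf of forms on the normalisation with logarithmic poles along the conductor. The residues of a section of $\Omega$ on the two branches along $\Gamma$ are opposite.

\begin{lem}\label{lem: patching}
Suppose that every germ $(X,p)$, $p\in Z$, is given a smoothing of the fixed type which is analytically isomorphic to an algebraic one. If $H^0(X^*,\Omega\otimes\omega_X)=0$, then $X$ has a smoothing of this type with the given germs.
\end{lem}

\begin{proof}
Let $\Theta$ be a coherent extension of $\Omega^\vee$ to $X$. Then $H^2(X,\Theta)$ is dual to $\operatorname{Hom}(\Theta,\omega_X)\subset H^0(X^*,\Omega\otimes\omega_X)$, so it vanishes.

Choose a finite Stein cover in which each $p\in Z$ lies in just one small member. On these members we use the given smoothings, to every order. On Stein subsets of $X^*$, log smooth deformations lift from one order to the next, uniquely up to isomorphism, and the automorphisms of a lifting are the sections of $\Theta$ (\cite[Prop.~3.14]{Kat89}, \cite[\S2]{KN94}). All overlaps lie in $X^*$. So the glueing maps lift, and the obstruction to the cocycle condition lies in $H^2(X,\Theta)=0$. We obtain a $\IC[[s]]$-point of the moduli stack.

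By \cite{Art68} there is a family over a disc which agrees with it to any given order. It has the same type. To compare the germs at $p$ we use \cite[Lemme~1]{Elk73}: if a finitely generated $\IC[s]$-algebra $\mathcal A$ is smooth over $s\neq0$, there is an $l$ such that, for every complete local noetherian flat $\IC[[s]]$-algebra $O$, each homomorphism $\mathcal A\to O/s^l$ is congruent modulo $s$ to a homomorphism $\mathcal A\to O$. Applied to the given smoothing and the completed local ring of our family, it yields a formal isomorphism of germs, by flatness. By \cite{Art68} this is approximated by an analytic isomorphism.
\end{proof}

From now on $X$ is general in $H$, $\Delta_m$ or $\Delta_m'$, where $m\in\{2,3,5\}$. Put $k=2$ for $\Delta'_m$ and $k=1$ otherwise. For $\Delta_m$ and $\Delta_m'$ write $\bar X=Y_1\cup_CY_2$ with $\bar D_i\subset Y_i$. For $H$ put $Y_2=\bar X$.

The surface $\bar X$ is smooth at $Q_1$, and its germ at $Q_2$ can be written as $bc=e^k$, where $e$ is a unit times $e_2$. Varying $\alpha_{(1,5)}$ and $\alpha_{(3,3)}$ shows that the $Y_i^\circ$ are smooth and that the singular fibres of $\lambda$ on them are nodal. Counting zeros of the discriminant, we find $\frac{12}{m+1}-1\geq1$ such fibres on $Y_1^\circ$ and at least $6$ on $Y_2^\circ$.

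\begin{lem}\label{lem: vanishing}
For $Z$ contained in the double locus and for any type, $H^0(X^*,\Omega\otimes\omega_X)=0$.
\end{lem}

\begin{proof}
Let $\sigma$ be a section. On each $Y_i$ the product $\sigma\wedge d\lambda/\lambda$ is a section $\kappa y-q(\lambda)$ of $\ko(2)$, with $\kappa$ constant and $\deg q\le2$. It vanishes at the nodes of the fibres of $\lambda$, where $3y^2+F_4=0$.

Consider $Y_2$. If $\kappa\ne0$, the polynomial $3q^2+\kappa^2F_4$, of degree at most $4$, has six zeros. It is then zero, which is impossible because a general $F_4$ is not a square on $Y_2$. So $\kappa=0$, and then $q=0$. Thus $\sigma$ is $d\lambda/\lambda$ times a section of $\ko_{Y_2}(1)$.

If $Y_1$ is present, this section is a multiple of $x_1$, so $\sigma$ vanishes along $C$. The sections of $\ko_{Y_1}(2)$ are spanned by $y$ and $x_2^2$, and none but zero vanishes both on $C$ and at a node. So on $Y_1$, too, $\sigma$ is $d\lambda/\lambda$ times a section of $\ko(1)$.

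The residue of $\sigma$ along $D$ is a section of $\omega_X|_D$. It pulls back to a multiple of $x_2$ on $\bar D_1$ and to a multiple of $x_1$ on $\bar D_2$. These have their only zeros at $r_1=\infty$ and at $r_1=1$, respectively. Hence both multiples are zero, and $\sigma=0$.
\end{proof}

\begin{prop}\label{prop: H}
A general surface in $H$ is smoothable.
\end{prop}

\begin{proof}
For $\kappa=t=1$ the numbers \eqref{eq: residues} are non-zero and add up to zero. So there is a regular function $f$ on $D\setminus P$ satisfying \eqref{eq: f}. It has one simple zero $P'\in D\setminus P$. Take $Z=\{P,P'\}$ and the type $e_1e_2=sf$. At $P'$ this equation is itself a smoothing. At $P$, by \eqref{eq: f}, there is a unit $\upsilon$ such that $bcd=s\upsilon$ has leading term $f$. Now apply Lemmas \ref{lem: patching} and \ref{lem: vanishing}.
\end{proof}

\subsection{Smoothing the degenerate cusp}
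Let $X$ be general in $\Delta_m$ or $\Delta'_m$. Then $(X,P)$ is a cycle of four toric germs, glued along axes with coordinates $a=x_{(1,m)}$, $b$, $c$, $d$:
\begin{equation}\label{eq: cycle}
\begin{aligned}
Q_2&\colon\ \IC[b,c,e]/(bc-e^k),&\qquad Q_3'&\colon\ \IC[c,a],\\
Q_3''&\colon\ \IC[d,d\mu,\dots,d\mu^m=a],& Q_1&\colon\ \IC[d,b].
\end{aligned}
\end{equation}
Here $Q_3'$ and $Q_3''$ are the germs of $Y_1$ and $Y_2$ at $Q_3$, and $d\mu^j=x_{(1,j)}$.

\begin{Construction}\label{constr: local}
We consider two sets of data.
\begin{itemize}
\item[(a)] Either $k=1$ and $1\le N\le m-2$, or $k=2$ and $N=m-1$. Put $\ell=k(m-N)$, $\ell'=kN$ and $\varepsilon=0$.
\item[(b)] $m=5$ and $k=N=1$. Put $\ell=2$, $\ell'=1$ and $\varepsilon=1$.
\end{itemize}
Let $U$ be the smooth affine surface $\{uv=1+\zeta^k\}\subset\IC^2\times\IC^*$. The monomials $u^i\zeta^j$ ($i\geq0$) and $v^i\zeta^j$ ($i>0$) form a basis of $\ko(U)$. To each of the four germs we attach weights for $(u,v,\zeta)$:
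\[
\begin{array}{c|c|c}
&\text{(a)}&\text{(b)}\\\hline
Q_2&(\ell',\ \ell,\ m)&(1,4,5)\\
Q_3'&(\ell',\ \ell-k\ell,\ m-\ell)&(1,2,3)\\
Q_3''&(0,\ 0,\ m-(N+1)\ell)&(0,0,-1)\\
Q_1&(\ell'-k\ell,\ \ell,\ m-\ell)&(-1,2,1)
\end{array}
\]
The conditions in (a) give $m-(N+1)\ell<0\le m-\ell$. So in every row $uv$ has the same weight as the leading part of $1+\zeta^k$. Each row therefore defines a multiplicative filtration of $\ko(U)$, and the monomials are a basis of its graded ring.

Let the degree of a monomial $\mathsf m$ be the largest of its four weights. Let $\mathcal A\subset\ko(U)[s]$ be the Rees algebra, spanned by the $s^l\mathsf m$ with $l\geq\deg\mathsf m$.
\end{Construction}

The algebra $\mathcal A$ is finitely generated, since it is the sum of two toric subalgebras: one in $s,u,\zeta^{\pm1}$ and one in $s,v,\zeta^{\pm1}$. The rows $Q_2$ and $Q_3''$ show that all non-constant monomials have positive degree. So $\mathcal A$ is positively graded and flat over $\IC[s]$, with fibre $U$ for $s\neq0$.

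\begin{lem}\label{lem: local}
The fibre of $\Spec\mathcal A$ over $s=0$ is the cycle \eqref{eq: cycle}. Along its punctured $a$-, $b$-, $c$- and $d$-axis the family is given, respectively, by
\begin{equation}\label{eq: axes}
c\cdot\mu^{-1}=s^{\ell'},\qquad d\cdot e=s^\ell b^N,\qquad a\cdot e=s^\ell c^{m-N-\varepsilon},\qquad b\cdot\mu=s^\ell d^{\varepsilon}.
\end{equation}
\end{lem}

\begin{proof}
On a non-constant monomial $u^i\zeta^j$ the weight $Q_1$ is never the largest. The weights $Q_2,Q_3',Q_3''$ have successive differences
\[\ell j\qquad\text{and}\qquad\ell'\big(i+(m-N)j\big).\]
On a non-constant monomial $v^i\zeta^j$ the weight $Q_3'$ is never the largest. The weights $Q_2,Q_1,Q_3''$ have successive differences
\[\ell\big(j+\varepsilon(i+j)\big)\qquad\text{and}\qquad\ell(i+Nj).\]
So the regions where the four weights are largest are cones, separated by the rays through
\[c=u,\qquad a=u^{m-N}\zeta^{-1},\qquad d=v^N\zeta^{-1},\qquad b=vd^\varepsilon .\]
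The ring $\mathcal A/s$ embeds in the product of the four graded rings. Its image in each factor is spanned by the monomials of the corresponding cone, and these images are glued along the rays. For $Q_3'$ and $Q_1$ we get $\IC[c,a]$ and $\IC[d,b]$. For $Q_3''$ the graded relation is $uv=1$, and we put $\mu=u=v^{-1}$. For $Q_2$ it is $uv=\zeta^k$, and we put $e=\zeta$ in (a) and $e=v=\zeta u^{-1}$ in (b). This gives \eqref{eq: cycle}.

After inverting one of $a,b,c,d$, the algebra $\mathcal A$ agrees with the localisation of the toric subalgebra containing that element. It is then defined by the two adjacent weights alone. Their difference is $\ell'$ or $\ell$ times a primitive linear form, so the localisation has the form $\xi\xi'=s^{\ell'}$ or $\xi\xi'=s^{\ell}$. Writing out the monomials gives \eqref{eq: axes}.
\end{proof}

\begin{prop}\label{prop: smoothing}
For each set of data in Construction \ref{constr: local}, $X$ has a smoothing whose germ at $P$ is $\Spec\mathcal A$. Its type is $e_1e_2=s^\ell f_0$ along $D$, where
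\[f_0=(r_1+1)^{N+1}(r_1-1)^\varepsilon,\]
and $\xi\xi'=\kappa s^{\ell'}$ along $C$ in the chart \textup{(C2)}, for some $\kappa\in\IC^*$.
\end{prop}

\begin{proof}
We have $e_1=a/c^{m+1}$ on $Q_3'$ and $e_2=\mu/d$ on $Q_3''$. Up to units, $e_1=bd$ on $Q_1$ and $e_2=e$ on $Q_2$. By \eqref{eq: axes} the leading term of the local model has orders $N+1$, $-N-1-\varepsilon$ and $\varepsilon$ along the $b$-, $c$- and $d$-axis. These are the orders of $f_0$. So the two differ by a unit on each axis. We remove these units by changing the identification of $(X,P)$ with the central fibre.

First rescale $(b,c,e,d,\mu)$ by $(1,\kappa_1^k,\kappa_1,\kappa_2,\kappa_3)$. This multiplies the constant terms of the three units by
\[\kappa_1\kappa_2,\qquad\kappa_1^{1-k(m-N-\varepsilon)}\kappa_2\kappa_3^m,\qquad\kappa_2^{-\varepsilon}\kappa_3 .\]
The matrix of exponents has determinant $\pm\big(\varepsilon m+k(m-N-\varepsilon)\big)\neq0$, so we can make the constant terms equal to $1$.

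Next use $(b,d)\mapsto(b\,\upsilon_1(d),d\,\upsilon_2(b))$ on $Q_1$ and $(c,a)\mapsto(c,a\,\upsilon_3(c))$ on $Q_3'$, where $\upsilon_i(0)=1$. These maps are the identity on the axes, so they are automorphisms of the cycle. They multiply the three units by the $\upsilon_i$. Hence we can achieve that the leading term is $f_0$.

Along the $a$-axis the model now reads $c\mu^{-1}=\kappa s^{\ell'}$ for a constant $\kappa$. This agrees with the type of the deformation $t_{(1,m)}=\kappa s^{\ell'}$ of $\bar X$. We use that deformation to define the type along $C$ and the local smoothings at the non-Gorenstein points of $C$. Lemmas \ref{lem: patching} and \ref{lem: vanishing} finish the proof.
\end{proof}

\subsection{The fundamental group}

\begin{prop}\label{prop: pi1}
A nearby fibre $X_s$ of this smoothing has fundamental group $\IZ/(N+1)$ in case \textup{(a)} and is simply connected in case \textup{(b)}.
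\end{prop}

\begin{proof}
Let $M\subset X_s$ be the Milnor fibre at $P$. It is a deformation retract of $U$, because $\mathcal A$ is positively graded. Along $C\setminus P$ and $D\setminus P$ the family is a smoothing of (orbifold) normal crossings. So $X_s\setminus M$ is, up to homotopy, the union of $Y_1^\circ$ and $Y_2^\circ$, glued along the boundaries $N_C$ and $N_D$ of tubular neighbourhoods of these two curves. The glueing maps are given by the arguments of the equations in Proposition \ref{prop: smoothing}.

The maps $\lambda\colon Y_i^\circ\to\IC^*$ and $\zeta\colon U\to\IC^*$ have smooth total spaces and connected reduced fibres. By \cite[Lemma~1.5]{Nor83} they induce surjections onto $\pi_1(\IC^*)=\IZ$, whose kernels are the images of the fundamental groups of general fibres.

For $U$ this image is trivial, since the general fibre retracts to the vanishing cycle of a nodal conic. For $Y_2^\circ$ we may take general coefficients close to ones with $F_4(1)=F_6(1)=0\neq F_6'(1)$. The surface is then smooth near the cusp of this special fibre. The fundamental group of a nearby fibre is generated by loops in a small ball around that point, so again the image is trivial. Thus $\pi_1(M)=\IZ$ and $\pi_1(Y_2^\circ)=\IZ$, measured by the winding numbers of $\zeta$ and $\lambda$.

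In $Y_1^\circ$ the space $N_C$ is homotopic to $\{|\lambda|=\text{const}\gg0\}$, so $\pi_1(N_C)\to\pi_1(Y_1^\circ)$ is onto. On $N_C$ the two functions $\lambda$ differ by a constant factor. By van Kampen's theorem, $\pi_1(Y_1^\circ\cup_{N_C}Y_2^\circ)$ is infinite cyclic, generated by a loop $\beta_1$ on which $\lambda$ winds once.

Glueing along $N_D$ adds a generator $\beta_2$. For each loop in $N_D$ it adds a relation $\beta_2\beta_1^{i}\beta_2^{-1}=\beta_1^{j}$, where $i$ and $j$ are the winding numbers of $e_1$ and $e_2^{-1}$. Since $e_1e_2=s^\ell f_0$, the difference $i-j$ is the winding number of $f_0$. The fibre of $N_D\to D\setminus P$ has $i=j=1$, so $\beta_1$ and $\beta_2$ commute. Hence
\[\pi_1(X_s\setminus M)=\langle\beta_1\rangle\times\langle\beta_2\rangle\cong\IZ/n\times\IZ,\qquad n=\gcd(N+1,\varepsilon).\]

The boundary $\partial M$ is a cycle of four copies of $S^1\times S^1\times[0,1]$, one for each germ in \eqref{eq: cycle}. Its first homology is generated by three loops. Two of them, $\gamma_u$ and $\gamma_\zeta$, lie in the torus of $Q_3'$ and are dual to the coordinates $u,\zeta$. The third, $\gamma$, runs once around the cycle. In $\pi_1(M)$ the loop $\gamma_\zeta$ is a generator and $\gamma_u$ is trivial, and we may choose $\gamma$ to be trivial. Since $\pi_1(M)$ and $\pi_1(X_s\setminus M)$ are abelian, van Kampen's theorem gives
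\[\pi_1(X_s)=\pi_1(X_s\setminus M)/\langle\gamma_u,\gamma\rangle .\]
On $Q_3'$ we have $\lambda=a/c^{m+1}=u^{-N-1}\zeta^{-1}$, so $\gamma_u=\beta_1^{-N-1}=1$. The loop $\gamma$ crosses $N_C$ exactly once, so it equals $\beta_2^{\pm1}$ modulo $\beta_1$. Therefore $\pi_1(X_s)\cong\IZ/n$.
\end{proof}

\section{Proofs of Theorems A, B and C}\label{sect: proofs}

\begin{proof}[Proof of Theorem A]
By Proposition \ref{prop: immersion} the reduced substack with support $\gR$ is the smooth stack $[W/\tilde G]$. It is an irreducible component by Proposition \ref{prop: smooth}. In characteristic zero a closed immersion induces a closed immersion of coarse spaces, so $\gR\cong(W/G)/(\IZ/2)$. The variety $W/G$ is toric for the torus $(\IC^*)^{15}/G$. It is simplicial because $G$ has finite stabilisers, and projective because it is finite over $\gR$. The surface $X_w$ has $|I|+1$ components, and the seven divisors $\{t_\rho=0\}$ form four orbits under the involution.
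\end{proof}

\begin{proof}[Proof of Theorem C]
Apply Propositions \ref{prop: smoothing} and \ref{prop: pi1} with $m=5$. For a general surface in $\Delta_5$, case (b) gives $n=1$, and case (a) with $N=1,2,3$ gives $n=2,3,4$. For a general surface in $\Delta_5'$, case (a) with $k=2$ and $N=4$ gives $n=5$. The nearby fibres have ample canonical class, $K^2=\chi=1$ and finite fundamental group, so they are Godeaux surfaces.

The surfaces that have a smoothing with a given fundamental group form a union of irreducible components of $\gM$. This set is closed, so the statements extend to all points of $\Delta_5$ and $\Delta_5'$.
\end{proof}

\begin{proof}[Proof of Theorem B]
A general surface in $H$ is smoothable by Proposition \ref{prop: H}. So is a general surface in $\Delta_5$, $\Delta_3$ or $\Delta_2'$, by Proposition \ref{prop: smoothing} in case (a) with $N=1$. The smoothable locus is closed, so it contains these four sets. Since $\gR$ contains no smooth surface, they lie on other components of $\gM$. By Lemma \ref{lem: Delta2}, so does $\Delta_2$.

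Now let $X=X_w$ be outside $H\cup\Delta_3\cup\Delta_5$. We may assume that all $t_\rho$ are equal to $1$ except $t'=t_{(1,2)}$, $t=t_{(1,1)}$ and $t''=t_{(2,1)}$. Where these three are non-zero, the action of $G$ turns the equation of $H$ into
\[h=t''\delta_1+t'\delta_2-64\,t\,(t't'')^2=0 .\]
The polynomial $h$ is irreducible, so its whole zero set maps into $H$. Therefore $h(w)\neq0$. In particular $t'$ and $t''$ do not both vanish, and using $\tilde G$ we may assume $t''=1$.

If $X$ is not in $\Delta_2$, we may also assume $t'=1$, and we are in case (I). By Propositions \ref{prop: obstruction} and \ref{prop: smooth}, $X$ is not smoothable and its Kuranishi space is smooth of dimension $8$.

If $X$ is in $\Delta_2\setminus\Delta_2'$, then $t'=0$ and $\delta_1=h(w)\neq0$. Moreover $\delta_2\neq0$, because the irreducible set $\{t'=\delta_2=0\}$ maps into $\Delta_2'$. So we are in case (II), and $X$ is not smoothable by Proposition \ref{prop: obstruction}.
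\end{proof}

\end{document}
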